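\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\coCF}{\textit{coCF}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\coW}{coW}

\title{A direct proof that the Higman-Thompson groups have context-free co-word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lehnert and Schweitzer, the words representing nontrivial elements of a Higman-Thompson group form a context-free language. We give a short proof which needs neither test points nor the closure of context-free languages under cyclic permutation. A small explicit grammar generates all products of push and pop operations which change some stack. The co-word problem is obtained from this language by guessing one row in the table of each generator.
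\end{abstract}

\section{Introduction}
For a group $G$ generated by a finite set $X$, write $\coW(G,X)$ for the language of all words over $X^{\pm}$ whose value in $G$ is different from $1$. This language is the \emph{co-word problem}, and $G$ is said to be \coCF\ if it is context-free. Holt, Rees, R\"over and Thomas \cite{HRRT} introduced these groups and showed that the choice of $X$ plays no role. We give a new proof of the following result of Lehnert and Schweitzer \cite{LS}.

\begin{theorem}\label{main}
For all $n\geq 2$ and $r\geq 1$, the Higman-Thompson group $G_{n,r}$ and all its finitely generated subgroups are \coCF.
\end{theorem}

\begin{corollary}\label{houghton}
The Houghton groups $H_n$, $n\geq 2$, are \coCF.
\end{corollary}

The proof in \cite{LS} has three parts. First, one finds finitely many test points such that every nontrivial word has a cyclic permutation which moves one of them. Second, one builds a pushdown automaton which follows a test point. Third, one applies the theorem of Oshiba \cite{Oshiba} and Maslov \cite{Maslov} that the cyclic closure of a context-free language is context-free. The generalizations by Farley \cite{Farley} and by Berns-Zieve et al.\ \cite{BZ} keep this plan. So does the version of Birget \cite{BirgetV}, who isolates the first part as a ``narrow point'' lemma. Another route goes through context-free graphs. The transition groups of finite unions of such graphs are \coCF\ \cite{DMPR}, and they are exactly the finitely generated subgroups of $G_{2,1}$ \cite{BDPR,Jaspars}.

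We use none of the three parts, and no graphs. We multiply out the tables of the generators and ask whether some row of the product has two different entries. This reduces the theorem to the fact that a grammar can compare a word with a second word written backwards. Only two results are quoted in the proof:
\begin{itemize}
\item $G_{n,r}$ is finitely generated \cite{Higman};
\item images and preimages of context-free languages under homomorphisms of finitely generated free monoids are context-free \cite[Section 6.2]{HU}.
\end{itemize}

The tools are classical. The stack words of Section~\ref{defs} represent elements of the polycyclic monoid of Nivat and Perrot \cite{NP} (see \cite{Kambites} for an exposition), and we use the standard normal form in this monoid. Birget \cite{BirgetC} and Nekrashevych \cite{Nek} wrote elements of Thompson groups as finite sums of such normal forms. Step~3 in Section~\ref{grammar} is an easy case of a known property of monadic rewriting systems, see \cite{BJW}. Explicit grammars have also been used for the co-word problem of free inverse monoids \cite{BJKN}. Our contribution is the observation that Lemma~\ref{moving} below implies Theorem~\ref{main} at once.

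The lemma is proved in Section~\ref{grammar}, the theorem and its corollary in Section~\ref{proofs}. In Section~\ref{further} we note that the generators need not be invertible. All words act as compositions of maps, the rightmost letter first, and $\varepsilon$ is the empty word.

\section{Definition of Higman-Thompson groups and stack words}\label{defs}
Let $\Sigma$ be an alphabet with $n\geq 2$ letters, and let $\Sigma^{\NN}$ be the set of infinite sequences over $\Sigma$. The group $G_{n,r}$ acts on $r$ disjoint copies $q\Sigma^{\NN}$, $q\in Q$, of this set. The labels $q$ are arbitrary, so we take for $Q$ a set of $r$ words of equal length over $\Sigma$. Then $\Omega=Q\Sigma^{\NN}$ is a subset of $\Sigma^{\NN}$.

\begin{definition}
A \emph{table} is a finite list of \emph{rows} $(u_i,v_i)$ with $u_i,v_i\in Q\Sigma^*$, such that the sets $u_i\Sigma^{\NN}$ partition $\Omega$ and so do the sets $v_i\Sigma^{\NN}$. It defines the permutation $u_i\omega\mapsto v_i\omega$ of $\Omega$. These permutations form the \emph{Higman-Thompson group} $G_{n,r}$.
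\end{definition}

We think of a sequence as a stack with its first letter on top.

\begin{definition}
A \emph{stack word} is a word over $\Gamma=\Sigma\cup\{\bar a\mid a\in\Sigma\}$. It acts as a partial map on $\Sigma^{\NN}$ by
\[
a\colon\ \omega\mapsto a\omega,\qquad\qquad \bar a\colon\ a\omega\mapsto\omega,
\]
where $\bar a$ is undefined on sequences which do not begin with $a$. We say that $z$ \emph{moves} $\omega$ if $z(\omega)$ is defined and different from $\omega$. Let $K$ be the set of stack words which move at least one sequence.
\end{definition}

For $u=a_1\cdots a_k\in\Sigma^*$ put $\bar u=\bar a_k\cdots\bar a_1$. Then, for $u,v\in\Sigma^*$, the stack word $v\bar u$ acts as the \emph{prefix replacement} $u\omega\mapsto v\omega$, with domain exactly $u\Sigma^{\NN}$.

\section{$K$ is context-free}\label{grammar}

\begin{lemma}\label{moving}
The language $K\subseteq\Gamma^*$ is context-free.
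\end{lemma}

\begin{proof}
Put $L=\{v\bar u\mid u,v\in\Sigma^*,\ u\neq v\}$.

\medskip
\textbf{Step 1:} $K$ consists of the words obtained from words of $L$ by repeatedly inserting factors $\bar aa$ with $a\in\Sigma$.

\noindent If $u\neq v$, then $u\omega\neq v\omega$ for some $\omega$. Indeed, any $\omega$ will do unless one word is a proper prefix of the other, say $v=uat$ with $a\in\Sigma$, and then any $\omega$ not beginning with $a$ will do. So $L\subseteq K$. Since $\bar aa$ acts as the identity of $\Sigma^{\NN}$, inserting or deleting it does not affect membership in $K$.

Conversely, take a word of $K$ and delete factors $\bar aa$ as long as possible. The result is still in $K$, so it contains no factor $\bar ab$ with $a\neq b$ either, as such a factor is nowhere defined. Hence it has the form $v\bar u$, and $u\neq v$ because it moves a sequence.

\medskip
\textbf{Step 2:} A grammar for $L$.

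\noindent Take the start symbol $S$ and, for all $a,b\in\Sigma$ with $a\neq b$, the rules
\[
S\to aS\bar a\mid aAB\bar b\mid aA\mid B\bar a,
\qquad A\to aA\mid\varepsilon,
\qquad B\to B\bar a\mid\varepsilon.
\]
Here $A$ generates all unbarred words and $B$ all barred words. In a derivation of $v\bar u$, the rule $S\to aS\bar a$ writes a common prefix of $v$ and $u$. The other three rules for $S$ are the three ways in which distinct words behave after their longest common prefix: they continue with different letters, only $v$ continues, or only $u$ continues. So the grammar generates $L$.

\medskip
\textbf{Step 3:} A grammar for $K$.

\noindent In the rules above, write a new nonterminal $D$ after every terminal letter. Add a new start symbol $S_0$ and the rules
\[
S_0\to DS,\qquad\qquad D\to D\bar aDaD\mid\varepsilon\qquad(a\in\Sigma).
\]
In a derivation we may apply the rules for $D$ after all others, and $D\to\varepsilon$ last. The other rules produce exactly the words of $L$ with one $D$ in each gap between letters and at both ends. The rule $D\to D\bar aDaD$ inserts $\bar aa$ at any chosen place, and again leaves one $D$ in each gap and at both ends. Finally the $D$'s are erased. By Step~1, the language generated is $K$.
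\end{proof}

\section{Higman-Thompson groups are \coCF}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G\leq G_{n,r}$ be generated by a finite set $X$. By \cite{Higman}, this includes $G=G_{n,r}$. For each $x\in X^{\pm}$ fix a table, and let $T_x$ be the finite set of stack words $v\bar u$, where $(u,v)$ runs through its rows. Then $x$ sends a sequence $\omega$ to a sequence $\omega'$ if and only if some word of $T_x$ does. Composing, we see that a nonempty word $x_1\cdots x_m$ sends $\omega$ to $\omega'$ if and only if some word of $T_{x_1}\cdots T_{x_m}$ does. Therefore
\[
x_1\cdots x_m\neq 1\text{ in }G
\quad\Longleftrightarrow\quad
T_{x_1}\cdots T_{x_m}\text{ contains a word of }K.
\]
This also holds for $m=0$, where both sides are false.

Let $Y$ be the finite alphabet $\{(x,z)\mid x\in X^{\pm},\ z\in T_x\}$. Define homomorphisms $\pi\colon Y^*\to(X^{\pm})^*$ and $h\colon Y^*\to\Gamma^*$ by $\pi(x,z)=x$ and $h(x,z)=z$. The equivalence above says that
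\[
\coW(G,X)=\pi\bigl(h^{-1}(K)\bigr),
\]
and this language is context-free by Lemma~\ref{moving}.
\end{proof}

As in \cite{LS}, the corollary follows from R\"over's result \cite{Roever} that Houghton groups embed in Higman-Thompson groups. We include an embedding for completeness.

\begin{proof}[Proof of Corollary~\ref{houghton}]
The group $H_n$ consists of the permutations $g$ of $\NN_0\times\{1,\dots,n\}$ for which there are integers $k_0\geq 0$ and $s_1,\dots,s_n$ with $g(k,l)=(k+s_l,l)$ whenever $k\geq k_0$. It is finitely generated for $n\geq 2$ \cite{Brown}.

Take $\Sigma=\{0,1\}$ and $Q=\{q_1,\dots,q_n\}$, and encode the point $p=(k,l)$ by the word $c_p=q_l0^k1$. Let $g$ send $c_p\omega$ to $c_{g(p)}\omega$ and fix the remaining sequences $q_l000\cdots$ of $\Omega$. This is a faithful action of $H_n$. A table for $g$ is formed by the rows $(c_p,c_{g(p)})$ for $p=(k,l)$ with $k<k_0$, together with the rows $(q_l0^{k_0},q_l0^{k_0+s_l})$. So $H_n$ embeds in $G_{2,n}$, and Theorem~\ref{main} applies.
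\end{proof}

\section{Beyond groups}\label{further}
The only property of the generators used in the proof of Theorem~\ref{main} is that each is a finite union of prefix replacements. The same lines, with $X$ in place of $X^{\pm}$, therefore prove:

\begin{theorem}
Let $X$ be a finite set of partial maps on $\Sigma^{\NN}$, each of which is a finite union of prefix replacements. Then the words over $X$ which move at least one sequence form a context-free language.
\end{theorem}

Such a language need not be closed under cyclic permutation, so in general it is not the cyclic closure of any language. For example, if $x$ prepends a fixed letter and $y$ deletes the first letter, whichever it is, then $xy$ moves a sequence while $yx$ is the identity. For groups, on the other hand, the method of test points gives something which we do not recover: Birget \cite{BirgetV} derives from it a quadratic time algorithm for the word problem.

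\begin{thebibliography}{99}

\bibitem{BZ} R. Berns-Zieve, D. Fry, J. Gillings, H. Hoganson and H. Mathews, Groups with context-free co-word problem and embeddings into Thompson's group $V$, in \emph{Topological Methods in Group Theory}, Cambridge University Press, 2018; arXiv:1407.7745.

\bibitem{BirgetC} J.-C. Birget, The groups of Richard Thompson and complexity, \emph{Internat. J. Algebra Comput.} 14 (2004), 569--626.

\bibitem{BirgetV} J.-C. Birget, On the complexity of the word problem of the R. Thompson group $V$, arXiv:2203.08592, version of May 2026.

\bibitem{BDPR} C. Bodart, D. D'Angeli, D. Perego and E. Rodaro, A graph-theoretical characterisation of subgroups of Thompson's group $V$, arXiv:2608.02111.

\bibitem{BJW} R. V. Book, M. Jantzen and C. Wrathall, Monadic Thue systems, \emph{Theoret. Comput. Sci.} 19 (1982), 231--251.

\bibitem{BJKN} T. M. Brough, M. Johnson, M. Kambites and C.-F. Nyberg-Brodda, Free inverse monoids are co-context-free, \emph{Semigroup Forum} (2026); arXiv:2511.00566.

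\bibitem{Brown} K. S. Brown, Finiteness properties of groups, \emph{J. Pure Appl. Algebra} 44 (1987), 45--75.

\bibitem{DMPR} D. D'Angeli, F. Matucci, D. Perego and E. Rodaro, Context-free graphs and their transition groups, arXiv:2408.13070.

\bibitem{Farley} D. Farley, Local similarity groups with context-free co-word problem, in \emph{Topological Methods in Group Theory}, Cambridge University Press, 2018; arXiv:1406.4590.

\bibitem{Higman} G. Higman, \emph{Finitely Presented Infinite Simple Groups}, Notes on Pure Mathematics 8, Australian National University, Canberra, 1974.

\bibitem{HRRT} D. F. Holt, S. Rees, C. E. R\"over and R. M. Thomas, Groups with context-free co-word problem, \emph{J. London Math. Soc.} (2) 71 (2005), 643--657.

\bibitem{HU} J. E. Hopcroft and J. D. Ullman, \emph{Introduction to Automata Theory, Languages, and Computation}, Addison-Wesley, 1979.

\bibitem{Jaspars} H. Jaspars, On context-free subgroups and R. Thompson's group $V$, arXiv:2608.01168.

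\bibitem{Kambites} M. Kambites, Formal languages and groups as memory, \emph{Comm. Algebra} 37 (2009), 193--208.

\bibitem{LS} J. Lehnert and P. Schweitzer, The co-word problem for the Higman-Thompson group is context-free, \emph{Bull. London Math. Soc.} 39 (2007), 235--241; arXiv:math/0507090.

\bibitem{Maslov} A. N. Maslov, Cyclic shift operation for languages, \emph{Problems Inform. Transmission} 9 (1973), 333--338.

\bibitem{Nek} V. Nekrashevych, Cuntz-Pimsner algebras of group actions, \emph{J. Operator Theory} 52 (2004), 223--249.

\bibitem{NP} M. Nivat and J.-F. Perrot, Une g\'en\'eralisation du mono\"{\i}de bicyclique, \emph{C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 824--827.

\bibitem{Oshiba} T. Oshiba, Closure property of the family of context-free languages under the cyclic shift operation, \emph{Electron. Commun. Japan} 55 (1972), 119--122.

\bibitem{Roever} C. E. R\"over, \emph{Subgroups of Finitely Presented Simple Groups}, PhD thesis, University of Oxford, 1999.

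\end{thebibliography}
\end{document}
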